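\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\rad}{rad}

\title{Gradings on algebras of finitary matrices over rings}
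\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradings by arbitrary groups on algebras of finitary matrices over a commutative semilocal or Noetherian ring $K$ are classified in terms of Galois algebras. If $K$ is connected and semilocal, every grading is, in an essentially unique way, the tensor product of an elementary grading and an indecomposable grading on $M_n(K)$. In contrast with the case of a field, $n$ can be infinite. Stable versions are obtained over more general rings.

\medskip\noindent
{\sl Mathematics Subject Classification:} 16W50, 16S50, 16H05, 13B05
\end{abstract}

\section{Introduction}

Our aim is to carry the description of group gradings on algebras of finitary matrices from fields to rings of coefficients. Building on the finite-dimensional case \cite{BSZ}, Bahturin and Zaicev \cite[Theorem 5]{BZ} considered an algebraically closed field $F$ of characteristic zero and a finite abelian group $G$. They proved that every $G$-grading on $M_\infty(F)$ is the tensor product of an elementary grading and a fine grading on a matrix algebra of finite order. Bahturin, Bre\v sar and Kochetov \cite{BBK} allowed any group and any characteristic, and gave a structure theorem for gradings on all primitive rings with minimal one-sided ideals. Unital direct limits of graded matrix algebras, again over a field, are studied in \cite{KY}. The theory of \cite{BBK} starts from a homogeneous idempotent generating a minimal graded left ideal. It does not apply to $M_\infty(K)$ if the commutative ring $K$ is not a field. Indeed, we will see that over a one-dimensional local domain a grading may have no nonzero homogeneous idempotents.

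We first show that, for any commutative ring $K$, any group $G$ and any set $I$, every $G$-grading on the algebra $M_I(K)$ of finitary matrices comes from a unique $G$-Galois algebra acting on the columns (Theorem \ref{tGal}). For countable $G$ and $I=\NN$ this algebra is a complete invariant of the grading up to an elementary factor (Theorem \ref{tStable}). For semilocal and Noetherian rings we classify the gradings up to isomorphism (Theorem \ref{tNoeth}). Our main result, Theorem \ref{tMain}, says that over a connected semilocal ring, in particular over any local ring, \emph{every grading by any group on $M_I(K)$ has the form $C\ot D$, where $C$ is elementary and $D=M_n(K)$, $1\le n\le\infty$, is indecomposable}. Theorem \ref{tOrder} tells when $n$ must be finite. The groups for which this holds over all such $K$ are exactly the locally finite ones. The Noetherian semilocal rings for which it holds for all $G$ are exactly those without an infinite connected \'etale Galois covering. For locally finite groups, and only for them, a stable form of the decomposition holds over all unital rings, commutative or not (Theorem \ref{tNC}). We end with the uniqueness of the two factors (Theorem \ref{tUnique}).

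The link between gradings and Galois objects has a long history. For finite groups and Azumaya algebras it appears in the study of graded Brauer groups \cite{PP,Be} and of the Miyashita--Ulbrich action \cite{DT}. Actions of infinite groups on Azumaya algebras without identity are treated in \cite{CVZ}, and coactions on the bounded operators of a Hilbert space in \cite{DC2}. Theorems \ref{tGal} and \ref{tStable} are counterparts of these results for gradings by infinite groups over a ring. The classification up to isomorphism needs, in addition, analogues of theorems of Bass \cite{Ba} and DeMeyer \cite{De} on projective modules, for dual pairs over algebras that may have no nonzero idempotents. We prove these in Section \ref{sPairs}.

\section{Notation and first observations}

Throughout, $K$ is a nonzero commutative ring with identity. It is \emph{connected} if $0$ and $1$ are its only idempotents. Algebras are associative $K$-algebras, possibly without identity, and $\ot$ means $\ot_K$. ``Almost all'' means all but finitely many.

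Let $G$ be a group with identity $e$. A \emph{$G$-grading} on an algebra $R$ is a decomposition $R=\bigoplus_{g\in G}R^{(g)}$ into $K$-submodules with $R^{(g)}R^{(h)}\subset R^{(gh)}$. We write $r_g$ for the component of $r$ in $R^{(g)}$, and $\Supp R=\{g\mid R^{(g)}\neq0\}$.

For a unital algebra $\Lambda$ and a nonempty set $I$, let $M_I(\Lambda)$ be the algebra of $I\times I$ matrices with finitely many nonzero entries, and let $M_\infty(\Lambda)=M_\NN(\Lambda)$. A family $(g_j)_{j\in J}$ in $G$ defines the \emph{elementary} grading on $C=M_J(K)$, with $\deg E_{ij}=g_ig_j^{-1}$. If $D$ is a $G$-graded algebra, $C\ot D$ always carries the \emph{induced} grading
$$
\deg(E_{ij}\ot d)=g_i(\deg d)g_j^{-1}.
$$

\begin{definition}
A \emph{pair} over $\Lambda$ consists of a right module $U$, a left module $U^\sharp$ and a bilinear form $U^\sharp\times U\to\Lambda$, $(w,u)\mapsto wu$, which admit a \emph{frame}. This is a family of elements $u_i\in U$, $w_i\in U^\sharp$ such that
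$$
u=\sum_iu_i(w_iu),\qquad w=\sum_i(wu_i)w_i\qquad(u\in U,\ w\in U^\sharp),
$$
where in each sum almost all coefficients vanish.
\end{definition}

We denote the pair by $U$ and regard $U^\sharp$ as a module of functionals on $U$. A \emph{morphism} $\vp:U\to V$ is a linear map with $V^\sharp\vp\subset U^\sharp$. Pairs have arbitrary direct sums, idempotent endomorphisms split, and pairs over $K$ have tensor products. The finitely supported columns and rows form the \emph{standard} pair $\Lambda^{(I)}$, whose endomorphisms are the row-and-column-finite matrices. A frame exhibits $U$ as a direct summand of a standard pair. A family of morphisms $\vp_i:U\to V$ is \emph{summable} if each element of $U$ and each element of $V^\sharp$ is annihilated by almost all $\vp_i$. In that case $\sum\vp_i$ is a morphism.

Finite sums of the maps $v\ot w:x\mapsto v(wx)$, where $v\in V$ and $w\in U^\sharp$, are called \emph{finitary} morphisms. The finitary endomorphisms of $U$ form an ideal $\FF(U)$ in the algebra of all endomorphisms, and $\FF(\Lambda^{(I)})=M_I(\Lambda)$. If $U$ is a pair over $K$ and $L$ is an invertible $K$-module, paired with its dual, then $\FF(U\ot L)=\FF(U)$.

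\begin{lemma}\label{lBasic}
{\rm(a)} If $\FF(U)$ is $G$-graded, then any finite subset of $U\cup U^\sharp$ is fixed pointwise by an element of $\FF(U)^{(e)}$.

{\rm(b)} If the pairs $U$ and $V^{(\NN)}$ are direct summands of each other, then they are isomorphic.

{\rm(c)} If $V$ is a pair over $K$, then every isomorphism $\psi:M_I(K)\to\FF(V)$ is induced by an isomorphism $K^{(I)}\ot L\to V$, for an invertible module $L$.
\end{lemma}

\begin{proof}
(a) A large enough finite sum $s=\sum u_i\ot w_i$ over a frame fixes the subset. For the same reason there is $s'\in\FF(U)$ with $s's_g=s_gs'=s_g$ for all $g$. Comparing degrees gives $s'_es=ss'_e=s$, so $s'_e$ also fixes the subset.

(b) This is Eilenberg's swindle. Put $Y=V^{(\NN)}$. If $Y\cong X\oplus X'$, then $Y\cong X^{(\NN)}\oplus X'^{(\NN)}\cong X\oplus Y$. Apply this to a complement $X$ of $Y$ in $U$.

(c) Fix an index $1\in I$. The module $L=\psi(E_{11})V$ is finitely generated projective and $\End_KL=\FF(L)=K$. So $L$ is invertible. If $e_i$ are the standard columns, then $e_i\ot l\mapsto\psi(E_{i1})l$ and $v\mapsto\sum e_i\ot\psi(E_{1i})v$ are mutually inverse morphisms inducing $\psi$.
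\end{proof}

The following partition of unity will replace orthogonal idempotents. Suppose that elements $s_1,s_2,\ldots$ of an algebra satisfy $s_{n+1}s_n=s_ns_{n+1}=s_n$. Put $s_0=s_{-1}=0$ and
\begin{equation}\label{ePart}
d_n=s_n-s_{n-1},\qquad d'_n=s_{n+1}-s_{n-2}\qquad(n\ge1).
\end{equation}
Then $d'_nd_n=d_nd'_n=d_n$. If an element $x$ of a left module is fixed by some $s_m$, then $d'_nx=0$ for almost all $n$ and $\sum d_nx=x$. The same holds for right modules.

\section{Reminder: gradings over a field and separable algebras}

A grading over a field is called \emph{fine} if its nonzero components are one-dimensional. The result that we are going to extend reads as follows.

\begin{theorem}[{\cite[Theorem 5]{BZ}}]\label{tBZ}
Suppose that $F$ is algebraically closed of characteristic zero and $G$ is finite abelian. Any $G$-grading on $M_\infty(F)$ is isomorphic to $C\ot D$, where $C=M_\infty(F)$ is elementary, $D=M_n(F)$ is fine, $n<\infty$, and $\Supp C\cap\Supp D=\{e\}$.
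\end{theorem}

A unital algebra $B$ is \emph{separable} if there is $\sum a_i\ot b_i\in B\ot B$ with $\sum a_ib_i=1$ and $\sum xa_i\ot b_i=\sum a_i\ot b_ix$ for all $x\in B$. We use the following facts from \cite[Chapter II]{DI}. The center $Z(B)$ of such an algebra is separable. The $Z(B)$-module $B$ is finitely generated projective and has $Z(B)$ as a direct summand. The maximal ideals of $B$ are the ideals $\mathfrak mB$ with $\mathfrak m$ maximal in $Z(B)$, and $B/\mathfrak mB$ is central simple over $Z(B)/\mathfrak m$. Separable algebras over a field are finite-dimensional and semisimple. For Henselian rings, \'etale morphisms and descent we refer to \cite{Mi}.

We also need a known property of projective modules (compare \cite{Ba,Hi}). We include its short proof.

\begin{lemma}\label{lRank}
Let $Z$ be a connected commutative ring such that $Z/\rad Z$ is Noetherian, where $\rad$ denotes the Jacobson radical. Let $M$ be a projective $Z$-module. Then the rank of $M$, with values in $\{0,1,\ldots,\infty\}$, is constant on $\Spec Z$. If it is finite then $M$ is finitely generated, and if it is zero then $M=0$.
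\end{lemma}

\begin{proof}
Let $O_k$ be the set of primes at which the rank is at least $k$. A prime lies in $O_k$ if and only if it omits some determinant $\det(\vp_i(m_j))$ of order $k$, with $m_j\in M$ and $\vp_i\in M^*$. So $O_k$ is open. Projective modules over local rings are free \cite{Ka}, so $O_k$ is stable under specialization. Hence any open cover of its closed points covers $O_k$. The maximal spectrum is a Noetherian space, and therefore $O_k$ is quasi-compact. A quasi-compact open set which is stable under specialization is closed. Thus $O_k$ is empty or equal to $\Spec Z$.

If the rank is $k<\infty$, finitely many of the above determinants generate the unit ideal. The corresponding elements $m_j$ generate each of the free modules $M_{\mathfrak p}$, and so they generate $M$.
\end{proof}

\section{Galois algebras of arbitrary groups}

For a finite group and a commutative algebra, the next definition gives the Galois extensions of \cite{CHR}. Over a field, Galois objects without identity were studied in \cite{VZ,DC1}.

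\begin{definition}
A \emph{$G$-Galois algebra} is an algebra $A$ with an action of $G$ by automorphisms and a surjective $K$-linear map $\tau:A\to K$ such that:

(G1) for $a,b\in A$ we have $a\,g(b)=0$ for almost all $g$, and $\sum_ga\,g(b)=\sum_gg(b)\,a=\tau(b)a$;

(G2) for each $m\in A$ there is $\sum_i a_i\ot b_i\in A\ot A$ with $\sum_ia_i\,g(b_i)=\delta_{g,e}m$ for all $g\in G$.
\end{definition}

The condition in (G2) is equivalent to $\sum_ig(a_i)b_i=\delta_{g,e}m$ for all $g$. Since $\tau$ is onto, $A$ is a faithful $K$-module. So $\tau$ is determined by the action and is $G$-invariant. If $\tau(c)=1$, then any finite subset of $A$ is fixed, under multiplication on either side, by a large enough finite sum of the elements $g(c)$. The axioms are preserved by any change of the base ring.

\begin{example}
The algebra $K^{(G)}$ of finitely supported functions, with $G$ acting by left translations, is Galois. More generally, let $H$ be a subgroup of $G$ and let $A$ be $H$-Galois. Then the induced algebra $\Ind A=\bigoplus_{gH\in G/H}g(A)$, a direct sum of ideals, is $G$-Galois.
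\end{example}

From now on $Z$ denotes the center of the Galois algebra under consideration.

\begin{lemma}\label{lGal}
Let $A$ be a $G$-Galois algebra.

{\rm(a)} With $m,a_i,b_i$ as in {\rm(G2)}, we have $mx=\sum a_i\tau(b_ix)$ and $xm=\sum\tau(xa_i)b_i$ for all $x\in A$.

{\rm(b)} The map $\can:A\ot A\to\bigoplus_{g\in G}A$, $a\ot b\mapsto(a\,g(b))_g$, is bijective. Thus the tensor $\sigma(m)=\sum a_i\ot b_i$ is determined by $m$. The map $\sigma:A\to A\ot A$ is a bimodule homomorphism.

{\rm(c)} Every finite subset of $A$ is fixed by an element of $Z$.

{\rm(d)} The $K$-module $A$ is flat, and $zA$ is finitely generated over $K$ for each $z\in Z$. Every unital quotient of $A$ is separable and is a finitely generated $K$-module.
\end{lemma}

\begin{proof}
(a) By (G1), $\sum_ia_i\tau(b_ix)=\sum_g\sum_ia_ig(b_i)g(x)=mx$. The second formula is symmetric.

(b) The image of $\sum a_i\ot g^{-1}(b_i)$ is $m$ placed at the position $g$, so $\can$ is onto. Suppose that $\sum x_j\ot y_j$ is in the kernel, and choose $m$ fixing all $x_j$. By (a),
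$$
\sum_jx_j\ot y_j=\sum_ia_i\ot\sum_j\tau(b_ix_j)y_j=\sum_ia_i\ot\sum_gg\Big(b_i\sum_jx_j\,g^{-1}(y_j)\Big)=0.
$$
The equalities $\sigma(xm)=x\sigma(m)$ and $\sigma(mx)=\sigma(m)x$ follow by applying $\can$.

(c) Let $X\subset A$ be finite. Choose $y\in A$ fixing the second tensor factors in some expressions for $\sigma(x)$, $x\in X$. For $\sigma(x)=\sum a_i\ot b_i$ put $\Phi(x)=\sum a_iyb_i$. Then $\Phi$ is a bimodule endomorphism of $A$ which fixes $X$ and takes values in $AyA$. By (a), $AyA$ lies in a finitely generated $K$-module, so it is fixed on both sides by some $u\in A$. Put $z=\Phi(u)$. Then $\Phi(x)=u\Phi(x)=\Phi(ux)=zx$ for all $x\in A$, and likewise $\Phi(x)=xz$. So $z$ is central and fixes $X$.

(d) By (a), every finite subset of $A$ is fixed by a $K$-linear map that factors through a free module of finite rank. This gives flatness. If $zm=z$, then (a) shows that $zA=\sum Kza_i$. Finally, by (c) the identity of a unital quotient $B$ is the image of some $z\in Z$. Then $B$ is the image of $zA$, and the image of $\sigma(z)$ shows that $B$ is separable.
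\end{proof}

The next decomposition is a form of the Miyashita--Ulbrich action \cite{DT}.

\begin{lemma}\label{lMU}
Let $A$ be $G$-Galois, and let $M$ be an $A$-bimodule, central over $K$, with $AM=M=MA$. Then $M=\bigoplus_gM^{(g)}$, where
\begin{equation}\label{eSemi}
M^{(g)}=\{r\in M\mid ra=g(a)r\mbox{ for all }a\in A\}.
\end{equation}
\end{lemma}

\begin{proof}
Given $r\in M$, choose $z\in Z$ with $zr=rz=r$. For $\sigma(x)=\sum a_i\ot b_i$ put $\vp_g(x)=\sum a_i\,r\,g^{-1}(b_i)$, and let $r_g=\vp_g(z)$. Since $\sigma$ is a bimodule map, $\vp_g(yx)=y\vp_g(x)$ and $\vp_g(x\,g(y))=\vp_g(x)y$. Hence $r_gy=\vp_g(z\,g(y))=g(y)r_g$, that is, $r_g\in M^{(g)}$. Also $r_g=r_gz=\vp_g(z\,g(z))$, which vanishes for almost all $g$.

The tensors $z\ot z$ and $\sum_g(1\ot g^{-1})\sigma(z\,g(z))$ have the same image under $\can$, so they coincide. Therefore $r=zrz=\sum r_g$. If $r\in M^{(h)}$ and $\sigma(z)=\sum a_i\ot b_i$, then $r_g=\sum a_i\,hg^{-1}(b_i)\,r=\delta_{g,h}r$. One $z$ serves for any finite set of elements, and so the sum is direct.
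\end{proof}

\section{Gradings over an arbitrary commutative ring}

Let $A$ be $G$-Galois. An \emph{$A$-pair} is a pair $U$ over $K$ on which $A$ acts by endomorphisms in such a way that $AU=U$ and $U^\sharp A=U^\sharp$. Any finite subset of $U\cup U^\sharp$ is then fixed by an element of $Z$. Morphisms of $A$-pairs are required to be $A$-linear. The \emph{twist} ${}^gU$ is the pair $U$ with the new action $a\cdot u=g^{-1}(a)u$.

Applying Lemma \ref{lMU} to the bimodule $\FF(U)$, we see that (\ref{eSemi}) defines a $G$-grading on the algebra $\FF(U)$. We always equip $\FF(U)$ with this grading. Its identity component consists of the $A$-linear finitary maps. It follows directly from (\ref{eSemi}) that
\begin{equation}\label{eTensor}
\FF\Big(\bigoplus_{j\in J}{}^{g_j}U\Big)=C\ot\FF(U),
\end{equation}
where $C=M_J(K)$ has the elementary grading defined by $(g_j)$.

\begin{theorem}\label{tGal}
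Let $K$ be any commutative ring, $G$ any group and $U=K^{(I)}$.

{\rm(a)} Every $G$-grading on $R=M_I(K)=\FF(U)$ comes from an $A$-pair structure on $U$, for some $G$-Galois algebra $A$. This algebra is unique up to a $G$-isomorphism compatible with the actions on $U$.

{\rm(b)} Let $V$ be a pair over another $G$-Galois algebra $A'$. Then $\FF(U)\cong\FF(V)$ as graded algebras if and only if there is a $G$-isomorphism $A\cong A'$ under which $V\cong U\ot L$ as $A$-pairs, for an invertible $K$-module $L$.
\end{theorem}

\begin{proof}
Consider the algebra of all functions $f:G\to\End_KU$, with pointwise operations and the action $(tf)(h)=f(ht)$ of $G$. The functions such that
\begin{equation}\label{eInt}
r\,f(h)=f(kh)\,r\qquad\mbox{for all }h,k\in G,\ r\in R^{(k)}
\end{equation}
form a $G$-invariant subalgebra. For $w\in U^\sharp$ and $v\in U$ define
$$
f_{w,v}(h)\,u=(u\ot w)_h\,v\qquad(u\in U).
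$$
This function satisfies (\ref{eInt}), because $r(u\ot w)_h=(ru\ot w)_{kh}$ for $r\in R^{(k)}$. Let $A$ be the $K$-span of all $G$-translates of the $f_{w,v}$.

Each vector $u$ is annihilated by $f_{w,v}(h)$ for almost all $h$, and $\sum_hf_{w,v}(h)u=(wv)u$. Hence for $f\in A$ we have $\sum_hf(h)=\tau(f)\,\id$, where $\tau:A\to K$ is linear and onto. Given $w'\in U^\sharp$, choose $s\in R^{(e)}$ with $w's=w'$. By (\ref{eInt}), $w'f(h)=w'f(h)s$. This functional lies in $U^\sharp$, and it vanishes for almost all $h$ because $s$ is finitary. So the $f(h)$, $h\in G$, form a summable family of endomorphisms of the pair $U$.

If $f$ is any function satisfying (\ref{eInt}), then $f(h)(u\ot w)_hv=(u\ot w)_hf(e)v$. Applying this to $tf$, we obtain
\begin{equation}\label{eProd}
(tf)\,f_{w,v}=f_{w,\,f(t)v}\qquad(t\in G).
\end{equation}
It follows that $A$ is a subalgebra, and that for $f,f'\in A$ the product $(tf)f'$ vanishes for almost all $t$. So does $f'(tf)=t((t^{-1}f')f)$. The two equalities in (G1) now follow by evaluation at each $h\in G$.

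To check (G2) for $m=f_{w,v}$, choose $s=\sum u_i\ot w_i\in R^{(e)}$ with $sv=v$. Then $\sum_if_{w_i,v}(t)u_i=s_tv=\delta_{t,e}v$, and (\ref{eProd}) gives
$$
\sum_i(tf_{w_i,v})\,f_{w,u_i}=\delta_{t,e}f_{w,v}.
$$
The elements $m$ for which (G2) holds form a $G$-invariant submodule. So $A$ is Galois.

Let $f\in A$ act on $U$ as $f(e)$. If $\tau(c)=1$, then $\sum_t(tc)(e)=\id$, and so $U$ is an $A$-pair. By (\ref{eInt}) with $h=e$, each $R^{(k)}$ lies in the component of degree $k$ defined by (\ref{eSemi}). Both decompositions of $R$ are direct, so they coincide.

Now let $A'$ be any Galois algebra whose action on $U$ gives the same grading. For $a\in A'$ let $\theta(a)(h)$ be the operator by which $h(a)$ acts. Then $\theta$ is a $G$-homomorphism of algebras and $\theta(a)$ satisfies (\ref{eInt}). Each $v\in U=A'U$ is annihilated by $t(a)$ for almost all $t$. So (\ref{eProd}) shows that the products $\theta(a)(tc)$ lie in $A$ and that almost all of them vanish. Their sum is $\theta(a)$. Thus $\theta$ maps $A'$ into $A$, and it preserves $\tau$ by (G1).

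If $\theta(x)=0$, then $\tau(bx)=0$ for all $b\in A'$, and $x=0$ by Lemma \ref{lGal}(a). Let $y\in A$, and take $c'\in A'$ with $\tau(c')=1$. Then $\theta(m)y=y$ for a finite sum $m$ of translates of $c'$. If $\sigma(m)=\sum a_i\ot b_i$, then Lemma \ref{lGal}(a), applied in $A$, gives $y=\sum\theta(a_i)\tau(\theta(b_i)y)\in\theta(A')$. So $\theta$ is an isomorphism, and (a) is proved.

Part (b) follows from this uniqueness and Lemma \ref{lBasic}(c).
\end{proof}

We call $A$ \emph{the Galois algebra of the grading}. It remains to understand $A$-pairs. For the rest of this section let $G$ be countable. Take $c$ with $\tau(c)=1$, and choose $s_n\in Z$ fixing $s_{n-1}$ and the first $n$ translates of $c$. Each element of $A$ is fixed by some $s_n$. Thus $A$ is a countably generated $K$-module, and (\ref{ePart}) provides central elements $d_n$ and $d'_n$.

\begin{definition}
An \emph{$A$-lattice} is a left $A$-module $M$, projective over $K$, such that $AM=M$ and $zM$ is finitely generated over $K$ for every $z\in Z$.
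\end{definition}

\begin{lemma}\label{lLat}
Let $G$ be countable and let $A$ be $G$-Galois.

{\rm(a)} A lattice $M$ is an $A$-pair with a countable frame, where $M^\sharp=\Hom_K(M,K)Z$. If an $A$-pair $U$ is a lattice, then every $A$-linear map from $U$ to an $A$-pair is a morphism.

{\rm(b)} The module $A$ is a lattice, on which each $z\in Z$ acts as a finitary map.

{\rm(c)} Every $A$-pair $U$ is a direct summand of $A\ot U$, and hence of some $A^{(I)}$. It is a direct sum of direct summands of $A^{(\NN)}$. Any $A$-linear map from $U$ lifts through any surjection of $A$-modules.
\end{lemma}

\begin{proof}
(a) Let $m_i,\vp_i$ be a dual basis of $M$ over $K$. Since $d_nM$ is finitely generated, $\vp_id_n=0$ for all $i$ outside a finite set $I_n$. The elements $d'_nm_i$ and $\vp_id_n$, where $n\ge1$ and $i\in I_n$, form a frame.

Let $\vp:U\to V$ be $A$-linear and let $w\in V^\sharp$. Choose $z\in Z$ with $wz=w$, and $s\in\FF(U)$ fixing $zU$. Then $w\vp=w\vp z=(w\vp s)z\in U^\sharp$.

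(b) Write $\sigma(d_n)=\sum_ia_{ni}\ot b_{ni}$. By Lemma \ref{lGal}(a), $x=\sum_{n,i}a_{ni}\tau(b_{ni}d'_nx)$ for all $x\in A$, so $A$ is projective over $K$. The rest follows from Lemma \ref{lGal}(a),(d).

(c) Let $\mu:A\ot U\to U$ be the action. Define $\nu:U\to A\ot U$ by $\nu(u)=\sum a_i\ot b_iu$, where $z\in Z$ fixes $u$ and $\sigma(z)=\sum a_i\ot b_i$. Since $\sigma$ is a bimodule map, $\nu$ is well defined and $A$-linear. Clearly $\mu\nu=\id$. If $z$ fixes $w\in U^\sharp$ and $\vp\in A^\sharp$, and $\sigma(z)=\sum a_i\ot b_i$, then
$$
w\mu(a\ot u)=\sum_i\tau(b_ia)\,(wa_i)u,\qquad(\vp\ot w)\nu=\sum_i\vp(a_i)\,wb_i.
$$
So $\mu$ and $\nu$ are morphisms. As a pair over $K$, $U$ is a summand of some $K^{(I)}$. Hence $U$ is the image of an idempotent endomorphism $p=(p_{ij})$ of $A^{(I)}$.

Both $A$ and $A^\sharp$ are countably generated, so each row and each column of $p$ has countably many nonzero entries. Thus $p$ is block diagonal with countable blocks, which gives the required decomposition. Finally, an $A$-linear map from $U$ has a $K$-linear lift $f$, and $u\mapsto\sum a_if(b_iu)$ is an $A$-linear lift.
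\end{proof}

Let $C_G$ be $M_\infty(K)$ with the elementary grading defined by a sequence in which every element of $G$ occurs infinitely often.

\begin{theorem}\label{tStable}
Let $K$ be any commutative ring and $G$ a countable group. Two $G$-gradings $R$ and $R'$ on $M_\infty(K)$ satisfy $C_G\ot R\cong C_G\ot R'$ if and only if their Galois algebras are $G$-isomorphic. Every $G$-Galois algebra occurs.
\end{theorem}

\begin{proof}
Write $R=\FF(U)$ for an $A$-pair $U=K^{(\NN)}$, and put $W=(\bigoplus_g{}^gU)^{(\NN)}$. By (\ref{eTensor}), $\FF(W)=C_G\ot R$. So this grading also has the Galois algebra $A$, which proves necessity. For sufficiency we show that $W\cong A^{(\NN)}$. By Lemma \ref{lLat}(c), $W$ is a summand of $A^{(\NN)}$. In view of Lemma \ref{lBasic}(b), it is enough to show that $A$ is a summand of $\bigoplus_g{}^gU$.

Choose $v\in U$, $w\in U^\sharp$ and $z\in Z$ with $wv=1$ and $zv=v$. Let $\alpha:A\to U$ be the map $a\mapsto av$, and let $\beta=z(1\ot w)\nu:U\to A$. If $\sigma(z)=\sum a_i\ot b_i$, then $\sum\tau(a_i)b_i=z$, so $c=\beta(v)$ satisfies $\tau(c)=1$. The maps $\alpha g^{-1}:A\to{}^gU$ and $g\beta:{}^gU\to A$ are morphisms of $A$-pairs. Each element of $A$ or of $A^\sharp$ is annihilated by almost all $g(z)$, so these maps form summable families into and out of $\bigoplus_g{}^gU$. The composite of the two sums is $x\mapsto\sum_gx\,g(c)=x$, as required.

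Finally, let $A$ be any Galois algebra. As a pair over $K$ it is a summand of $K^{(\NN)}$. It has $K$ as a summand, because $\tau(zc)=1$ for suitable $z\in Z$ and $c\in A$. By Lemma \ref{lBasic}(b), $\FF(A^{(\NN)})\cong M_\infty(K)$.
\end{proof}

\section{Pairs over connected Galois algebras}\label{sPairs}

In this section we assume that
\begin{equation}\label{eHyp}
K\mbox{ is connected and }K/\JJ\mbox{ is Noetherian, where }\JJ=\rad K.
\end{equation}
Any semilocal or Noetherian ring is a finite product of such rings, and gradings split along this product.

A Galois algebra $A$ is \emph{connected} if it is not the direct sum of two nonzero ideals. A \emph{point} of $A$ is a simple unital quotient $S=A/\MM$. Two points are \emph{linked} if both factor through one unital quotient of $A$ with connected center.

\begin{lemma}\label{lBlock}
Every $G$-Galois algebra has the form $\Ind A_0$, where $A_0$ is a connected $H$-Galois algebra and $H$ is a finitely generated subgroup of $G$, determined up to conjugacy. Any two points of $A_0$ are joined by a chain of linked points. The group $H$ is finite if and only if $A_0$ is unital, and if and only if $A_0$ is a finitely generated $K$-module.
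\end{lemma}

\begin{proof}
Let $A$ be $G$-Galois. For $0\ne z\in Z$ the algebra $B_z=A/\ann(z)$ is unital and acts on $zA$. It is a finitely generated $K$-module, so $\JJ B_z\subset\rad B_z$ and $B_z/\JJ B_z$ is Noetherian. Hence $B_z$ is a finite product of algebras with connected centers.

Let $x$ be a class of the equivalence relation generated by linkage. There is a unique central idempotent $\ve_x^z\in B_z$ which maps to $1$ at exactly those points of $B_z$ that belong to $x$. If $z'z=z$, the map $B_{z'}\to B_z$ takes $\ve_x^{z'}$ to $\ve_x^z$. So the decompositions $zA=\bigoplus_x\ve_x^zzA$ are compatible. They give a decomposition $A=\bigoplus_xA_x$ into ideals, where the set of points of $A_x$ is $x$.

A nonzero ideal which is a direct summand of $A$ contains a nonzero central element, and hence it has a point. Linked points cannot belong to different summands. Therefore no $A_x$ is the direct sum of two nonzero ideals.

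The group $G$ permutes the $A_x$. If $A=A'\oplus A''$ with $G$-invariant ideals, then $\tau(A')A''=\tau(A'')A'=0$ by (G1). The ideals $\tau(A')$ and $\tau(A'')$ thus have sum $K$ and product zero. Since $K$ is connected, one of them is $K$, and then the other summand of $A$ is zero. So $G$ permutes the $A_x$ transitively. Let $A_0$ be one of them and let $H$ be its stabilizer. Projecting onto $A_0$ in (G1) and (G2) shows that $A_0$ is $H$-Galois, and $A=\Ind A_0$.

Take $c\in A_0$ with $\tau(c)=1$ and a central $z\in A_0$ fixing $c$. Then $A_0=\sum_{h\in H}h(z)A_0$. Let $H'$ be generated by the finite set $\{h\in H\mid z\,h(z)\ne0\}$. The parts of this sum over $H'$ and over $H\setminus H'$ annihilate each other, so their sum is direct. Hence $H=H'$.

If $H$ is finite, then $\sum_hh(c)$ is an identity of $A_0$. If $A_0$ is unital, then $H$ is finite by (G1) with $a=b=1$. The last equivalence follows from Lemma \ref{lGal}(c),(d).
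\end{proof}

\begin{lemma}\label{lFinite}
Let $A$ be a connected $H$-Galois algebra. If $K$ is a Henselian local ring or an integrally closed domain, then $H$ is finite. If $K$ is a field, then $A$ is simple and finite-dimensional.
\end{lemma}

\begin{proof}
Over a Henselian local ring, a connected module-finite commutative algebra is local. So distinct points are never linked, and $A$ has a single point $S$. If $m$ maps to $1\in S$, then so does every $h(m)$. Thus $m\,h(m)\ne0$ for all $h$, and $H$ is finite. Over a field, $A$ is then unital, separable and connected, and hence simple.

Let $K$ be integrally closed, with field of fractions $Q$. The flat algebra $A$ embeds in $A\ot Q$, which is a direct sum of simple algebras permuted by $H$. Let $\eta$ be the identity of one of them, and choose $z\in Z$ with $z\eta=\eta$. Then $A\eta=zA\eta$ is a nonzero finitely generated torsion-free $K$-module. For $b\in A$ we have
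$$
\tau(b\eta)\eta=\sum_hh(b)h(\eta)\eta\in A\eta,
$$
since $h(\eta)\eta$ is $0$ or $\eta$. So the scalar $\tau(b\eta)\in Q$ maps $A\eta$ into itself. It is therefore integral over $K$ and belongs to $K$. If $\sigma(z)=\sum a_i\ot b_i$, we get $\eta=\sum a_i\tau(b_i\eta)\in A$. As $A$ is connected, $\eta$ is its identity.
\end{proof}

Fix a connected $H$-Galois algebra $A$. The group $H$ is countable, so Lemma \ref{lLat} applies. Define the \emph{rank} $\rho(U)\in\{0,1,\ldots,\infty\}$ of an $A$-pair $U$ as the dimension of $U/\MM U$ over the center of a point $S=A/\MM$.

The rank does not depend on the point. Indeed, let $B=A/N$ be a unital quotient with connected center. Then $U/NU$ is a summand of a free $B$-module, so it is projective over $Z(B)$, and Lemma \ref{lRank} gives the same value at linked points. Moreover, $zU$ is a quotient of $U/\ann(z)U$. So Lemma \ref{lRank} also shows that $\rho(U)=0$ only for $U=0$, and that $U$ is a lattice if $\rho(U)<\infty$. Conversely, lattices clearly have finite rank.

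\begin{proposition}\label{pBig}
Every $A$-pair $U$ of infinite rank is isomorphic to $A^{(\kappa)}$ for a unique infinite cardinal $\kappa$.
\end{proposition}

\begin{proof}
The cardinal is the dimension of $U/\MM U$, so it is unique. By Lemma \ref{lLat}(c), $U$ is a direct sum of summands of $A^{(\NN)}$. We can collect these into countable groups, each of infinite rank. So we may assume that $U$ is a summand of $A^{(\NN)}$. In particular, $U$ and $U^\sharp$ are countably generated over $K$. By Lemma \ref{lBasic}(b), it suffices to split $A^{(\NN)}$ off $U$.

We consider couples $(\alpha,\beta)$ of finitary morphisms of $A$-pairs $\alpha:A\to U$ and $\beta:U\to A$. Such a couple \emph{avoids} finite sets $X\subset U$ and $Y\subset U^\sharp$ if $\beta X=0$ and $Y\alpha=0$. Two couples are \emph{orthogonal} if $\beta\alpha'=0$ and $\beta'\alpha=0$. Since the maps are finitary, orthogonality to finitely many given couples can be ensured by enlarging $X$ and $Y$.

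\emph{Step 1. Given $X$, $Y$ and a point $S=A/\MM$, there is a couple avoiding $X,Y$ such that $\beta\alpha$ is right multiplication by an element of $A$ whose image in $S$ is $1$.}

By Lemma \ref{lBasic}(a), some $A$-linear finitary map $s$ fixes $X$ and $Y$. The $S$-module $\bar U=U/\MM U$ has infinite length, while $s\bar U$ has finite length. Since $\bar U=(1-s)^2\bar U+s\bar U$, the module $(1-s)^2\bar U$ contains a copy of $S$. So there is $v=(1-s)^2u$ whose class has zero annihilator in $S$.

Let $\gamma$ run over the morphisms $U\to A$. The images of the elements $\gamma(v)$ in $S$ form a right ideal, because right multiplications are endomorphisms of the lattice $A$. This right ideal has zero left annihilator, because the coordinate maps embed $\bar U$ in $S^{(\NN)}$. Hence it is $S$, and we can choose $\gamma$ so that $\gamma(v)$ maps to $1$. Take $z\in Z$ with $zu=u$ and put
$$
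\alpha(a)=a(1-s)u,\qquad\beta=z\gamma(1-s).
$$
Both maps are finitary morphisms by Lemma \ref{lLat}(a),(b). They avoid $X,Y$, and $\beta\alpha(a)=a\gamma(v)$.

\emph{Step 2. Given $X$, $Y$ and $z\in Z$, there is a couple avoiding $X,Y$ with $\beta\alpha=z$.}

We may assume $z\ne0$. We choose mutually orthogonal couples $(\alpha_i,\beta_i)$ avoiding $X,Y$, with $\beta_i\alpha_i(a)=ab_i$, as follows. Suppose that $b_1,\ldots,b_k$ generate a proper left ideal of $B_z$. By Nakayama's lemma over $Z(B_z)$, this left ideal has a proper image at some point $S$ of $B_z$. Use Step 1 to make $b_{k+1}$ map to $1$ there.

Since $\JJ S=0$, the images of these left ideals in the Noetherian ring $B_z/\JJ B_z$ increase strictly. So the process stops, and then $\sum x_ib_i=1$ in $B_z$ for some $x_i\in A$. This gives $\sum zx_ib_i=z$ in $A$. Put $\alpha(a)=\sum\alpha_i(azx_i)$ and $\beta=\sum\beta_i$.

\emph{Step 3. The splitting.} Enumerate the set $\NN\times\NN$ and sets of generators of $U$ and $U^\sharp$. By Step 2, we can choose successively mutually orthogonal couples $(\alpha_{nk},\beta_{nk})$ with $\beta_{nk}\alpha_{nk}=d_n$, such that the $t$-th couple avoids the first $t$ generators of $U$ and of $U^\sharp$. Multiply $\alpha_{nk}$ and $\beta_{nk}$ by $d'_n$. All these properties are preserved.

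Let $\pi_k$ and $\iota_k$ be the projections and inclusions of $A^{(\NN)}$. The families $\alpha_{nk}\pi_k$ and $\iota_k\beta_{nk}$ are summable. On the side of $U$ this follows from the avoidance of generators, and on the side of $A^{(\NN)}$ from the factors $d'_n$. Their sums $\alpha$ and $\beta$ satisfy $\beta\alpha=\sum_{n,k}\iota_kd_n\pi_k=\id$.
\end{proof}

\begin{proposition}\label{pSemi}
If $K$ is also semilocal, there is a nonzero $A$-lattice $P$ such that every $A$-pair is isomorphic to $P^{(\kappa)}$ for a unique cardinal $\kappa$.
\end{proposition}

\begin{proof}
We claim that if $U$ and $V$ are lattices with $\rho(U)\le\rho(V)$, then $U$ is a direct summand of $V$. The ring $K/\JJ$ is a finite product of fields. So by Lemmas \ref{lBlock} and \ref{lFinite}, $A/\JJ A$ is a direct sum of simple Artinian algebras, which are points of $A$. Comparing dimensions at each of them, we see that $U/\JJ U$ is a direct summand of $V/\JJ V$.

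By Lemma \ref{lLat}(c), the splitting lifts to $A$-linear maps $\vp:U\to V$ and $\psi:V\to U$ with $(\psi\vp-1)U\subset\JJ U$. For $z\in Z$ we then have $(\psi\vp-1)zU\subset\JJ zU$. By Nakayama's lemma, $\psi\vp$ is a surjective endomorphism of the finitely generated $K$-module $zU$, and hence it is bijective there. Since $U=\bigcup_zzU$, it is bijective on $U$. The maps $\vp$ and $(\psi\vp)^{-1}\psi$ are morphisms by Lemma \ref{lLat}(a), and the claim follows.

Let $P$ be a nonzero lattice of least rank. By the claim and induction on the rank, every lattice is a finite direct sum of copies of $P$. In particular, this is true of $A$. Pairs of infinite rank are now covered by Proposition \ref{pBig}. The cardinal $\kappa$ is determined by the dimension at a point.
\end{proof}

For the trivial group and $A=K$, these propositions say that under (\ref{eHyp}) every pair of infinite rank over $K$ is standard, and that over a connected semilocal ring every pair is standard.

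\section{Gradings over semilocal and Noetherian rings}

Let $A$ be an $H$-Galois algebra, where $H$ is a subgroup of $G$. We regard $A$-pairs as pairs over $\Ind A$ by means of the projection onto $A$. If $T$ is a left transversal of $H$ in $G$, every pair over $\Ind A$ decomposes along the ideals $g(A)$ as
\begin{equation}\label{eDec}
U=\bigoplus_{g\in T}{}^gU_g,
\end{equation}
with uniquely determined $A$-pairs $U_g$.

\begin{theorem}\label{tNoeth}
Let $K$ satisfy $(\ref{eHyp})$, let $G$ be any group and let $I$ be an infinite set. Up to isomorphism, the $G$-gradings on $M_I(K)$ are precisely the algebras $\FF(U)$ with $U$ as in $(\ref{eDec})$, where
\begin{itemize}
\item $H$ is a finitely generated subgroup of $G$ and $A$ is a connected $H$-Galois algebra;
\item each $U_g$ is an $A$-lattice, possibly zero, or $A^{(\kappa_g)}$ with $\kappa_g$ infinite;
\item $\dim_{K/\mathfrak m}U/\mathfrak mU=|I|$ for a maximal ideal $\mathfrak m$ of $K$.
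\end{itemize}
Two such gradings are isomorphic if and only if there is a $G$-isomorphism $\Ind A\cong\Ind A'$ under which the modules $U'$ and $U\ot L$ are isomorphic, for some invertible $K$-module $L$.
\end{theorem}

\begin{proof}
Every grading has this form by Theorem \ref{tGal}(a), Lemma \ref{lBlock} and Proposition \ref{pBig}. Conversely, any such $U$ is isomorphic to $K^{(I)}$ as a pair over $K$, by Proposition \ref{pBig} for the trivial group. By Lemma \ref{lLat}(a) and Proposition \ref{pBig}, two $A$-pairs which are isomorphic as modules are isomorphic as pairs. So the last claim follows from Theorem \ref{tGal}(b).
\end{proof}

Over a semilocal ring the classification takes the form of a tensor product. The role of fine gradings passes to the following class.

\begin{definition}
A grading on $D=M_n(K)$, $1\le n\le\infty$, is \emph{indecomposable} if $0$ and $1$ are the only idempotent row-and-column-finite matrices $p$ with $pD^{(e)}\subset D^{(e)}$.
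\end{definition}

For finite $n$ this means that $D^{(e)}$ has no nontrivial idempotents. The following theorem is the main result of the paper.

\begin{theorem}\label{tMain}
Let $K$ be a connected commutative semilocal ring, $G$ any group and $I$ any nonempty set. If $R=M_I(K)$ is $G$-graded, then
$$
R\cong C\ot D,
$$
where $C=M_J(K)$ has an elementary grading and $D=M_n(K)$, $1\le n\le\infty$, has an indecomposable grading. Moreover, the following hold.

{\rm(a)} The set $H=\Supp D$ is a finitely generated subgroup. For each $h\in H$ there is a unit $X_h$ of the ring of row-and-column-finite matrices with $D^{(h)}=X_hD^{(e)}=D^{(e)}X_h$. If $H$ is finite or normal, $C$ can be chosen so that $\Supp C\cap\Supp D=\{e\}$.

{\rm(b)} The order $n$ is finite if and only if $H$ is finite, and if and only if $R$ has a nonzero homogeneous idempotent.

{\rm(c)} For each subgroup $H$, the isomorphism classes of indecomposable gradings with support $H$ are in bijection with those of connected $H$-Galois algebras.
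\end{theorem}

\begin{proof}
We first describe the indecomposable gradings. By Theorem \ref{tGal}, a graded algebra $D=M_n(K)$ is $\FF(V)$ for a pair $V$ over some $\Ind A$, with $A$ connected. An endomorphism $p$ of the underlying pair over $K$ satisfies $pD^{(e)}\subset D^{(e)}$ if and only if it commutes with $\Ind A$. Indeed, if the inclusion holds and $s\in D^{(e)}$ fixes $v$ and $av$, then $pav=psav=apsv=apv$. The converse is clear.

So $D$ is indecomposable exactly when $V$ is an indecomposable pair over $\Ind A$. By (\ref{eDec}) and Proposition \ref{pSemi}, this means that, for a suitable choice of the connected summand $A$, the pair $V$ is the lattice $P$. Conversely, for any connected $H$-Galois algebra, $P$ is a standard pair over $K$ of finite or countable rank $n$. Thus $D=\FF(P)=M_n(K)$ is indecomposable.

For $h\in H$ the twist ${}^{h^{-1}}P$ is again an indecomposable $A$-pair, so there is an isomorphism $X_h:P\to{}^{h^{-1}}P$. It satisfies $X_ha=h(a)X_h$. Hence $D^{(h)}=X_hD^{(e)}=D^{(e)}X_h$, which is nonzero. By Lemma \ref{lMU} applied to $H$, these components exhaust $D$. So $\Supp D=H$. Now (c) follows from Theorem \ref{tGal}(b), since $A$ is the only connected summand of $\Ind A$ that acts nontrivially on $P$.

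Next, write $R=\FF(U)$ with $U$ as in (\ref{eDec}). By Proposition \ref{pSemi}, $U\cong\bigoplus_{j\in J}{}^{g_j}P$ for some $g_j\in T$. Then (\ref{eTensor}) gives $R\cong C\ot D$.

If $H$ is normal, $T$ is also a right transversal. If $H$ is finite, we can choose $T$ with this property, because each double coset contains equally many left and right cosets, and each of these left cosets meets each of these right cosets. With such a choice, $g_ig_j^{-1}\in H$ implies $g_i=g_j$. This completes the proof of (a).

Finally, $A$ is a finite direct sum of copies of $P$. So $n$ is finite if and only if $A$ is a finitely generated $K$-module, that is, if and only if $H$ is finite. In this case $E_{jj}\ot1$ is a homogeneous idempotent. Conversely, a nonzero homogeneous idempotent $r\in R$ has degree $e$. Then $rU$ is a nonzero pair over $\Ind A$ which is finitely generated over $K$. It has a twist of $P$ as a direct summand, so $n<\infty$.
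\end{proof}

The first part of the next corollary contains Theorem \ref{tBZ}.

\begin{corollary}
Let $G$ be any group.

{\rm(a)} Let $K$ be a strictly Henselian local ring, for instance a separably closed field or $\mathbb C[[x_1,\ldots,x_m]]$. Then in Theorem {\rm\ref{tMain}} the order $n$ is finite and invertible in $K$, $|H|=n^2$, and $D^{(h)}=KX_h$ for all $h\in H$.

{\rm(b)} Every $G$-grading on the ring $M_I(\ZZ)$ is isomorphic to an elementary one.
\end{corollary}

\begin{proof}
In both cases, let $A$ be a connected $H$-Galois algebra. By Lemma \ref{lFinite}, $H$ is finite and $A$ is unital. The center of $A$ is a connected finite \'etale $K$-algebra, so it equals $K$. For $K=\ZZ$ this is Minkowski's theorem.

Decompose the bimodule $A$ as in Lemma \ref{lMU}. The group $H$ permutes the components $A^{(h)}$ with $h\neq e$, while $\sum_kk(a)=\tau(a)1$ lies in $A^{(e)}=K$. So $\tau$ vanishes on these components, and $K=\tau(A)=|H|K$.

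In case (a), the Azumaya algebra $A$ is split. Thus $A=M_n(K)$, $P=K^n$ and $D^{(e)}=K$, and the claim follows. In case (b) we get $H=\{e\}$ and $A=\ZZ$. All pairs over $\ZZ$ are standard, so (\ref{eDec}) and (\ref{eTensor}) give an elementary grading.
\end{proof}

We now determine when $H$, and with it $n$, can be infinite.

\begin{theorem}\label{tOrder}
For a $G$-grading on $M_I(K)$, with $K$ satisfying $(\ref{eHyp})$, let $H$ be the subgroup attached to its Galois algebra by Lemma {\rm\ref{lBlock}}.

{\rm(a)} If $G$ is locally finite, or if $K$ is a Henselian local ring or an integrally closed domain, then $H$ is finite.

{\rm(b)} Every infinite finitely generated subgroup of $G$ occurs as $H$ for a grading on $M_\infty(K)$, where $K$ is a suitable one-dimensional Noetherian local domain. This grading has no nonzero homogeneous idempotents.

{\rm(c)} Let $K$ be connected and Noetherian. Then $H$ is finite for all group gradings on $M_\infty(K)$ if and only if $\Spec K$ has no connected \'etale torsor under an infinite discrete group.
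\end{theorem}

\begin{proof}
Part (a) follows from Lemmas \ref{lBlock} and \ref{lFinite}. For the other parts, note that every connected $H$-Galois algebra $A$ with $H$ infinite does occur for a grading on $M_\infty(K)$. Indeed, the lattice $A$ is countably but not finitely generated over $K$, so $\FF(A)\cong M_\infty(K)$.

(b) The construction is modeled on the familiar infinite covering of a nodal curve. Let $h_0=e,h_1,\ldots,h_d$ generate $H$. Let $F$ be an infinite field, and let $\mathcal O$ be the ring of rational functions in one variable over $F$ which are regular at distinct points $\lambda_0,\ldots,\lambda_d\in F$. Put
$$
K=\{f\in\mathcal O\mid f(\lambda_0)=\cdots=f(\lambda_d)\}.
$$
This is a local domain, and $\mathcal O$ is a finitely generated $K$-module. So $K$ has dimension one, and it is Noetherian by the Eakin--Nagata theorem. Let
$$
A=\{(f_h)\in\mathcal O^{(H)}\mid f_h(\lambda_i)=f_{hh_i}(\lambda_0)\mbox{ for all }h\mbox{ and }i\},
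$$
with $H$ acting by left translations. The sum $\tau(f)=\sum_hf_h$ lies in $K$, and (G1) holds. By interpolation, the $H$-homomorphism $\pi:A\to F^{(H)}$, $f\mapsto(f_h(\lambda_0))$, is onto.

Choose $c\in A$ such that $\pi(c)$ is the characteristic function of $\{e\}$. Let $N$ be the finite set of all $k\ne e$ with $c\,k(c)\ne0$. Under the map $\can$, the tensor
$$
(c\ot c)\prod_{k\in N}\big(c\ot1-1\ot k^{-1}(c)\big)\in A\ot A
$$
has only one nonzero component, namely $m=c^2\prod_{k\in N}(c-k^{-1}(c))$ at the position $e$. Since $\pi(m)=\pi(c)$, the element $\tau(m)$ is a unit of $K$, and so $\tau$ is onto. The elements satisfying (G2) form an $H$-invariant ideal containing $m$. By (G1) this ideal is $A$. Thus $A$ is Galois.

Suppose that $A$ is the direct sum of two ideals. Each coordinate map $A\to\mathcal O$ is a nonzero homomorphism to a domain, so it vanishes on exactly one of them. The nonzero homomorphism $f\mapsto f_h(\lambda_i)$ factors through both the coordinate $h$ and the coordinate $hh_i$. So these two coordinates vanish on the same ideal. Since the $h_i$ generate $H$, all coordinates vanish on the same ideal, which is then zero. Hence $A$ is connected. The absence of idempotents follows from Theorem \ref{tMain}(b).

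(c) For a commutative algebra $Z$ without identity, we write $\Spec Z$ for the open subscheme $\bigcup_{z\in Z}\Spec Z[z^{-1}]$ of $\Spec(K\oplus Z)$.

Let $A$ be a connected $H$-Galois algebra with $H$ infinite, and put $Y=\Spec Z$. By Lemma \ref{lMU}, $Z=A^{(e)}$ is a direct summand of $A$, and its formation commutes with quotients and with base change. Therefore $Z[z^{-1}]$ is flat over $K$ and equals $Z(B_z)[z^{-1}]$, where $Z(B_z)$ is finite and separable over $K$. So $Y$ is separated and \'etale over $K$. It is the union of the connected closed subsets $\Spec Z(B)$, where $B$ runs over the unital quotients with connected center. The linkage of points shows that $Y$ is connected.

By Lemmas \ref{lBlock} and \ref{lFinite} over an algebraically closed field, every geometric fiber of $Y$ is nonempty and $H$ is transitive on it. The kernel $H_0$ of the action on $Y$ is finite. Indeed, if $z\in Z$ maps to $1$ at some point, then $z\,h(z)\neq0$ for all $h\in H_0$. An automorphism of a connected separated \'etale $K$-scheme which fixes a geometric point is trivial. So $H/H_0$ is simply transitive on the geometric fibers, and $Y$ is a torsor under this infinite group.

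Conversely, let $Y$ be a connected \'etale torsor under an infinite group $H$. Choose a faithfully flat \'etale algebra $K'$ which trivializes it, so that $Y_{K'}=\Spec K'^{(H)}$. The descent datum is right translation by a locally constant $H$-valued function on $\Spec(K'\ot K')$. It acts on the algebra $(K'\ot K')^{(H)}$ and commutes with left translations and with $\tau$. So $K'^{(H)}$ descends to a commutative $K$-algebra $A$ with an $H$-action and a map $\tau$, and $\Spec A=Y$. Axiom (G1) and the surjectivity of $\tau$ and of $\can$ can be checked over $K'$. Hence $A$ is Galois, and it is connected because $Y$ is.
\end{proof}

\section{Gradings over noncommutative rings}

In this section we take $K=\ZZ$, so that the gradings are arbitrary ring gradings. The stabilization argument below goes back to Brown \cite{Br}; for a graded algebraic version see \cite{ART}.

\begin{theorem}\label{tNC}
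The following conditions on a group $G$ are equivalent.

{\rm(i)} $G$ is locally finite.

{\rm(ii)} For every unital ring $\Lambda$ and every $G$-grading on $R=M_\infty(\Lambda)$, there are an elementary grading on $C=M_\infty(\ZZ)$ and a unital $G$-graded ring $D$, Morita equivalent to $\Lambda$, such that $C\ot R\cong C\ot D$.
\end{theorem}

\begin{proof}
If $G$ is not locally finite, take $R$ from Theorem \ref{tOrder}(b). By (\ref{eTensor}), $C\ot R$ has the same Galois algebra as $R$ over the local domain constructed there. So it has no nonzero homogeneous idempotents, whereas $C\ot D$ has some.

Let $G$ be locally finite. The degrees of the nonzero components of $\ve=E_{11}\in R$ generate a finite subgroup $H$. Grade $\widetilde R=M_H(\ZZ)\ot R$ by means of the family $(h)_{h\in H}$, and put
$$
p=\sum_{g,h\in H}E_{gh}\ot\ve_{g^{-1}h}.
$$
This element has degree $e$, and it is idempotent because $\ve^2=\ve$. The ideal of $R$ generated by its entries contains $\ve$, and so $\widetilde Rp\widetilde R=\widetilde R$. Since $\widetilde R\cong M_\infty(\Lambda)$, the unital graded ring $D=p\widetilde Rp$ is a full corner of some $M_N(\Lambda)$. Thus it is Morita equivalent to $\Lambda$.

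Identify $R$ with $E_{ee}\widetilde RE_{ee}$, and put $V=E_{ee}\widetilde Rp$ and $V^\sharp=p\widetilde RE_{ee}$. Then $VV^\sharp=R$ and $V^\sharp V=D$. By Lemma \ref{lBasic}(a), we can choose $s_n\in R^{(e)}$ acting as a two-sided identity on $s_{n-1}$ and on $M_n(\Lambda)$. Define $d_n,d'_n$ by (\ref{ePart}), and write each $d_n$ as a finite sum $\sum_iv_{ni}w_{ni}$, where $v_{ni}\in d'_nV$ and $w_{ni}\in V^\sharp d'_n$ are homogeneous of mutually inverse degrees. These elements form a frame. So $V$ is a graded pair over $D$, and $\FF(V)=R$.

For a graded pair $X$, let $X[\gamma]$ be obtained by multiplying the degrees in $X$ by $\gamma$ on the left, and those in $X^\sharp$ by $\gamma^{-1}$ on the right. The frame makes $V$ a graded direct summand of a countable sum of pairs $D[\gamma]$. Since $1\in V^\sharp V$, the pair $D$ is a graded direct summand of a finite sum of pairs $V[\gamma]$. Let $\Gamma$ be a countable subgroup containing all the elements $\gamma$ involved. Then
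$$
\Big(\bigoplus_{\gamma\in\Gamma}V[\gamma]\Big)^{(\NN)}\quad\mbox{and}\quad\Big(\bigoplus_{\gamma\in\Gamma}D[\gamma]\Big)^{(\NN)}
$$
are graded direct summands of each other. The proof of Lemma \ref{lBasic}(b) gives a graded isomorphism between them. Their rings of finitary endomorphisms are $C_\Gamma\ot R$ and $C_\Gamma\ot D$.
\end{proof}

\section{Uniqueness of the elementary and indecomposable factors}

Let $D$ be indecomposable with support $H$, and let $C$ be defined by a family $(g_j)_{j\in J}$. For a coset $xH$, let $\kappa(xH)$ be the cardinality of the set $\{j\in J\mid g_j\in xH\}$. For $D=D'=K$ a field and $J$ countable, the next theorem is \cite[Theorem 6]{BZ}. For the general case over a field, compare \cite{BBK}.

\begin{theorem}\label{tUnique}
Let $K$ be a connected commutative semilocal ring. Let $C,C'$ be elementary and $D,D'$ indecomposable $G$-graded algebras, with associated data $H,\kappa$ and $H',\kappa'$. Then $C\ot D\cong C'\ot D'$ as graded algebras if and only if there are $g\in G$ and an algebra isomorphism $\psi:D\to D'$ such that
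$$
\psi(D^{(h)})=D'^{(g^{-1}hg)}\quad\mbox{and}\quad\kappa'(xgH')=\kappa(xH)\qquad\mbox{for all }h,x\in G.
$$
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{tMain}, write $D=\FF(P)$ and $D'=\FF(P')$, where $P$ and $P'$ are the indecomposable lattices over connected Galois algebras $A$ and $A'$. The twist ${}^xP$ is the unique indecomposable pair on which the summand $x(A)$ of $\Ind A$ acts nontrivially. In particular, it depends only on $xH$. By (\ref{eTensor}), the two graded algebras are $\FF(U)$ and $\FF(U')$, where
$$
U=\bigoplus_{xH}({}^xP)^{(\kappa(xH))},\qquad U'=\bigoplus_{yH'}({}^yP')^{(\kappa'(yH'))}.
$$

Invertible modules over $K$ are free. So if the gradings are isomorphic, Theorem \ref{tGal}(b) identifies $\Ind A'$ with $\Ind A$ in such a way that $U\cong U'$. Then $A'=g^{-1}(A)$ for some $g$, and hence $H'=g^{-1}Hg$ and $P'\cong{}^{g^{-1}}P$. This isomorphism gives $\psi$. Since ${}^{xg}P'\cong{}^xP$, the uniqueness in Proposition \ref{pSemi} gives $\kappa'(xgH')=\kappa(xH)$.

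Conversely, $\psi$ is a graded isomorphism $\FF({}^{g^{-1}}P)\to\FF(P')$. By Theorem \ref{tGal}(b), we may identify the Galois algebras so that $P'\cong{}^{g^{-1}}P$. The condition on $\kappa$ and $\kappa'$ then says that $U\cong U'$.
\end{proof}

\begin{remark}
Theorem \ref{tMain} does not extend to all connected Noetherian rings, so the lattices in Theorem \ref{tNoeth} cannot be replaced by multiplicities. Let $K$ be a Dedekind domain with a nonprincipal ideal $L$. Make $U=K^{(\NN)}\oplus K\oplus L$ a pair over $K^{(G)}$ by placing the three summands at three distinct elements of $G$. Then $\FF(U)\cong M_\infty(K)$. An indecomposable grading with the Galois algebra $K^{(G)}$ has $n=1$. So a decomposition as in Theorem \ref{tMain} would make this grading elementary. By Theorem \ref{tGal}(b), the modules $K$ and $L$ would then become free after tensoring with the same invertible module, which is impossible.
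\end{remark}

\begin{remark}
We do not list the connected Galois algebras over a general $K$. Already over a field they include all finite Galois extensions, so such a list depends on the arithmetic of $K$.
\end{remark}

\end{document}
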